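# The Mandelbrot Sets of Two-Component Number Systems and the Parameter Derivative of the Critical Orbit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Mandelbrot set of every real two-component number system, both when it is defined by bounded orbits and when it is defined by Fauser's spinor pseudo norm. Over the dual numbers, the orbit belonging to $x+y\gamma$, with $\gamma^2=0$ and $y\neq0$, is bounded exactly when $t\mapsto t^2+x$ has an attracting cycle. The proof rests on a uniform power law for the parameter derivative of recurrent critical orbits. In the hyperbolic case we list all squares of the multi quadratic set. Both results extend to the paravectors of every real Clifford algebra.

**PACS: 05.45.-a; 02.10.-v**

## I Introduction

The iteration $z_{n+1}=z_n^2+c$, $z_0=0$, makes sense over the complex, the dual and the hyperbolic numbers. Over the hyperbolic numbers the parameters with bounded orbit fill a square, as Senn [18] observed and Metzler [15] proved. Fauser [5] measured the orbit with the pseudo norm of the algebra and required this quantity to stay positive. Numerically he found a chain of squares in the hyperbolic case and a one-dimensional degeneration in the dual case.

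Blankers, Rendfrey, Shukert and Shipman [2] later used the pseudo norm without the sign condition. They obtained Metzler's square together with two null lines; see also Hayes [9]. The dual numbers were considered by Artzy [1] and by Fishback [6], who relates their dynamics to the real quadratic family and its derivative.

In this note we settle all three cases for both definitions. The hard case is the dual one, where the pseudo norm does not see the second component of the orbit. That component is the derivative of the real critical orbit with respect to the parameter. We prove that it is unbounded at *every* parameter in $[-2,1/4]$ without an attracting cycle.

Known transversality theorems give this at neutral and at summable parameters [3, 11]. We know of no earlier result covering all recurrent parameters, in particular all infinitely renormalizable ones. To see what is involved, recall that at the period doubling limit the scaling picture predicts growth like $(\delta/\alpha)^k$ at time $2^k$. This one parameter thus reflects the inequality $\delta>\alpha$ between Feigenbaum's constants; compare Eckmann and Epstein [4].

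The closest earlier work is Smania's recent preprint [19]. From it we take a convexity theorem, certain return sums $S(s)$, and a way of differentiating them. For the quadratic family his Theorem 1.4 gives $S(s)\ge s^{3/4}/8$ at precritical points. Our problem needs an exponent below $1/2$, which we reach in three steps. First we estimate the shape of the return branches. Next we compare the velocities of the two periodic ends of a branch through an exact identity. Finally we show that these velocities gain a fixed factor over a fixed number of scales.

Section II reduces the problem to one variable and lists the quoted results. Section III treats the return branches and section IV the velocities. Section V contains the main theorems. A technical lemma is proved in the appendix.

## II Clifford Numbers and the Real Quadratic Family

Let $f_c(t)=t^2+c$ and $P_n(c)=f_c^n(0)$. Let $M$ be the complex Mandelbrot set, so that $M\cap\mathbf R=[-2,1/4]$. Let $H$ be the set of real $c$ for which $f_c$ has an attracting cycle. It lies in the interior of $M$. Let $Z\subset H$ be the set of *centres*, the real zeros of the $P_n$ with $n\ge1$.

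**Lemma 1.** *Let $c$ belong to a finite-dimensional real associative algebra with unit. The sequence $P_n(c)$ is bounded iff, for each root $\lambda$ of multiplicity $m$ of the minimal polynomial of $c$, the sequences $P_n^{(j)}(\lambda)$, $0\le j<m$, are bounded.*

**Proof:** The map $P(c)\mapsto(P^{(j)}(\lambda))_{\lambda,j}$ is well defined, linear and injective on the finite-dimensional space $\mathbf R[c]$. ∎

Call $c=x+u$ *quadratic* if $x$ and $\Delta=u^2$ are real and $u$ is zero or not a scalar. Every element of a two-component number system is quadratic. So is every paravector (scalar plus vector) of a Clifford algebra $CL(V,B)$, with $\Delta=B(u,u)$, for any real bilinear form $B$.

Put $\lambda_\pm=x\pm\sqrt\Delta$. The conjugation $u\mapsto-u$ defines the pseudo norm $nr(z)=z\bar z$, and
$$nr(P_n(c))=P_n(\lambda_+)P_n(\lambda_-).\tag{1}$$
Fauser's set $\mathcal M_{nr}$ consists of those $c$ for which (1) is positive for all $n\ge1$ and does not tend to infinity.

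We use the following results.

**(A) Expansion** (Mañé; see [14, Ch. III]). *If all real cycles of $f_c$ repel, every compact forward invariant subset of $\mathbf R\setminus\{0\}$ is uniformly expanding.*

**(B) Summable parameters** (Levin [11]). *If $c\in M$ and $\sum_{j\ge0}1/(f_c^j)'(c)$ converges absolutely, the sum is not zero.*

**(C) Neutral cycles** ([3], [16]). *A real cycle of least period $m$ and multiplier $\pm1$ attracts the orbit of $0$, which does not land on it. For multiplier $1$ one has $\partial_cf_c^m\ne0$ on the cycle. For multiplier $-1$ the multiplier of the continued cycle has nonzero derivative in $c$.*

**(D) The parameter line** ([17]; [7, 12]; [3]). *The sign sequence of $P_n(c)$ is monotone in $c$ for the kneading order. The set $H$ is dense in $[-2,1/4]$. Each component of $H$ contains one centre, and a component of twice the period is attached at its left end.*

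**(E) Convexity** (Smania [19, Theorem 5.2], critical order 2). *Let $1<a<2$ and $T(s)=(s-a)^2$ on $[0,a^2]$, and assume that all cycles of $T$ repel. Let $m\ge1$ and $y=T^m(s)>0$. If $s\le y<T^i(s)$ for $0<i<m$ (only $s\le y$ when $m=1$), then $(T^m)''(s)>0$.*

In [19] the conclusion of (E) is written as $g''(y)/g'(y)<0$ for the local inverse $g$ of $T^m$, which is equivalent. That paper is a preprint, and its author reports a formal proof in Lean. We use nothing else from it without proof.

## III Minimal Points and Their Gaps

In sections III and IV we fix $c=-a$ with $1<a<2$ and assume that all real cycles of $f=f_c$ repel. The map $T$ is conjugate to $f$ by a translation, so its cycles repel as well.

Let $\beta=(1+\sqrt{1+4a})/2$. For $x\in[0,\beta]$ write
$$x_j=|f^j(x)|,\qquad s=x^2,\qquad s_j=x_j^2=T^j(s),\qquad D_j=(T^j)'(s).$$
Then $|D_j|=\prod_{i=1}^j2x_i$. Since $f$ has negative Schwarzian derivative, $|\chi'|^{-1/2}$ is concave for every inverse branch $\chi$ of an iterate of $f$.

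The set of *minimal points* is
$$A=\{x\in(0,\beta]:\ x_j\ge x\text{ for all }j\}.$$
It contains $\beta$. The components of $(0,\beta]\setminus A$ are called *gaps*. The argument of the next lemma goes back to Guckenheimer [8].

**Lemma 2.** *Each gap $J=(p,q)$ has $p>0$ and a time $d$ such that $x_d<x<x_j$ for $x\in J$ and $0<j<d$. For one choice of sign, $w=\pm f^d(x)$ is an increasing diffeomorphism of $[p,q]$ onto $[-p,q]$.*

**Proof:** Take $x>0$ outside $A$, and the least $d$ with $x_d<x$. An equality $x_j=x$ with $0<j<d$ would put $x$ in $A$. So the stated inequalities hold at $x$. Let $(p,q)$ be the maximal interval around $x$ on which they hold.

At an endpoint $e$ one of them becomes an equality. If $e_j=e$ with $0<j<d$, then $e_d=e_{d-j}\ge e$. Hence $e_d=e$ in every case. As $0$ is not periodic, $p>0$ and $p,q\in A$.

The map $f^d$ has no critical point on $[p,q]$. If $f^d(p)$ and $f^d(q)$ had the same sign, $T^d$ would map $[p^2,q^2]$ increasingly onto itself, with $T^d(s)<s$ inside. Then $p^2$ would not repel. ∎

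Define $\phi:[-p,q]\to[p^2,q^2]$ by $\phi(w)=x^2$. The function $h=(\phi')^{-1/2}$ is concave, and
$$\phi'(w)=1/|D_{d-1}|,\qquad D_d=2w/\phi'(w)=2wh(w)^2.\tag{2}$$
The only gap with $d=1$ is $(\beta-1,\beta)$, where $\phi'=1$. All other gaps lie in $(0,1)$, so (E) applies to their orbits.

**Lemma 3.** *Put $L=(p+q)^2/(2q)$, so that $L>q/2$.*

*i) $\phi'(-p)<2p$, $\ \phi'<2q$ on $[-p,q]$, and $q<6p$.*

*ii) $2q-\phi'(q)\ge L$.*

*iii) Let $I\subset[-p,q]$ be a closed interval with $0$ in its interior, and let $\ell$ be the increasing affine map of $I$ onto $[-1,1]$. Then $\ell\phi'\ge-0.99L$ on $I$.*

**Proof:** i) Repulsion and (2) give $\phi'(-p)<2p$ and $\phi'(q)<2q$. Since $h$ lies above its chord, $\phi'<2q$ throughout. Integrating the chord bound gives $(q-p)^2\le\phi'(-p)\phi'(q)<4pq$, whence $q<6p$.

ii) We claim that $(T^d)''>0$ at $p^2$ and $q^2$. This is clear for $d=1$. Otherwise let the endpoint have least period $m$ and multiplier $\lambda$, with $d=km$. By (E), $(T^m)''>0$ there. The chain rule and $|\lambda|>1$ give
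$$\frac{(T^d)''}{((T^d)')^2}=\frac{(T^m)''}{\lambda^2}\,\bigl(1+\lambda^{-1}+\dots+\lambda^{1-k}\bigr)>0.$$

By (2), the claim says that $h+2wh'>0$ at $w=q$ and at $w=-p$. As $h$ lies below its tangents,
$$h(w)\le h(q)\frac{3q-w}{2q},\qquad h(w)\le h(-p)\frac{3p+w}{2p}.$$
Inserting these in $\int_{-p}^qh^{-2}\,dw=q^2-p^2$ yields
$$\phi'(q)\le\frac{(q-p)(3q+p)}{2q},\qquad \phi'(-p)\le\frac{(q-p)(3p+q)}{2p}.\tag{3}$$
The first inequality is ii).

iii) Let $r=p/q$. By i) and (3),
$$\frac{\phi'(-p)}{L}\le\min\left\{\frac{4r}{(1+r)^2},\ \frac{(1-r)(1+3r)}{r(1+r)^2}\right\}\le\frac{15}{16}.$$
Indeed the first entry increases with $r$, the second decreases, and both are at most $15/16$ at $r=3/5$.

Next, $h(0)\ge(qh(-p)+ph(q))/(p+q)$. Using $\phi'(-p)<2p$ and $\phi'(q)\le2(q-p)$ we get
$$2\sqrt L\,h(0)\ge\frac1{\sqrt r}+\frac r{\sqrt{1-r}}\ge\Bigl(\frac94-\frac{27}{16}r\Bigr)+\Bigl(r+\frac{r^2}2\Bigr)\ge\frac94-\frac{121}{512}>2.013.$$
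The first bracket is the tangent of $r^{-1/2}$ at $4/9$. Thus $\phi'(0)\le0.99L$. By concavity of $h$ the same bound holds on $[-p,0]$, which proves iii) for $w\le0$.

For $w\ge0$ in $I$ we have $-\ell(w)\le1-2w/q\le(1-w/q)^2$ and $h(w)\ge(1-w/q)h(0)$. Hence $-\ell\phi'\le\phi'(0)$. ∎

By i), every interval $[t/6,t]$ with $0<t\le\beta$ meets $A$.

We also need first entry maps; compare Martens [13]. For $R\in A$ and $n\ge0$ consider the set of $y$ with $|f^j(y)|>R$ for $0\le j<n$ and $|f^n(y)|<R$. At an endpoint of a component some $|f^j|$ equals $R$. Then $|f^n|=R$ there, because $R\in A$. So $f^n$ maps the component diffeomorphically onto $(-R,R)$. We call its inverse $\chi$ an *entry branch*.

Distinct entry branches have disjoint ranges. Since $|\chi'|^{-1/2}$ is positive and concave on $(-R,R)$,
$$|\chi''/\chi'|\le4/R\quad\text{on }[-R/2,R/2].\tag{4}$$

For $x$ in a gap put $\mu(x)=\min_{0<j<d}x_j$, with $\mu=\infty$ if $d=1$. The set $A$ has measure zero (see the appendix), so $\mu$ is defined almost everywhere.

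**Lemma 4.** *For every $R\in A$,*
$$\int_{R/2000}^R\frac{dx}{\mu(x)}\ge\frac1{2000}.$$

**Proof:** Choose $R'\in A\cap[R/12,R/2]$. The points $x_j$ with $0<j<d$ are not in $A$. So on each gap in $(0,R')$ either $\mu<R$ throughout or $\mu>R$ throughout.

For a gap $J$ of the second kind, $\phi(\pm w)-a$ is the restriction of an entry branch. Thus $\phi$ extends to $(-R,R)$. Put
$$I_J=\phi((-R,-p))\cap(0,\infty)\subset(0,p^2).$$
These intervals are pairwise disjoint, since $\phi(0)$ determines $J$.

If $-R<w'<-p<w<q$, concavity gives $h(w)\ge h(w')/4$. Moreover $R-p\ge(p+q)/2$. Therefore
$$|I_J|\ge\min\{p^2,(q^2-p^2)/32\}\ge(q^2-p^2)/35.$$

If $x^2\in I_J$, then $x_j>R$ for $0<j<d$ and $x<x_d<R$. So $x$ lies in $A$ or in a gap of the first kind. The gaps of the first kind therefore have total length at least $R'^2/36$ in the variable $s$. In the variable $x$ their length is at least $R'/72\ge R/864$. Removing $(0,R/2000)$ leaves more than $R/2000$, and $\mu<R$ there. ∎

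## IV Return Sums and Velocities

For $x\in A$, and for $s=x^2$ with $x$ in a gap of time $d$, define respectively
$$v(x)=\frac1{2x}\sum_{j=0}^\infty\frac1{D_j},\qquad S(s)=\sum_{j=0}^{d-1}\frac1{D_j}.$$
The series converges by (A). The number $v(x)$ is the velocity of $x$ when $a$ increases and the itinerary is kept fixed. For example $v(\beta)=1/(2\beta-1)>1/3$.

On a given gap we extend $S$ continuously to $[p^2,q^2]$. Summing geometric series and using (2),
$$S(q^2)=(2q-\phi'(q))\,v(q),\qquad S(p^2)=(2p+\phi'(-p))\,v(p).\tag{5}$$

The next lemma lets us pass from gaps to all of $A$. It is proved in the appendix.

**Lemma 5.** *Let $x<y$ be in $A$. On $A\cap[x,y]$ the function $v$ is Hölder continuous with every exponent below 1. Let $u$ be any function with this property.*

*i) If $u(x)<u(y)$, then for almost every $b\in(u(x),u(y))$ there is a gap $(p,q)\subset[x,y]$ with $u(p)<b$ and $u>b$ on $A\cap[q,y]$.*

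*ii) If $u(p)\ge u(q)$ for all gaps in $[x,y]$, then $u(x)\ge u(y)$.*

Fix a gap $J$ and $x\in J$. The points $s_0,\dots,s_d$ are distinct, since a repetition would force $s_d\ge s_0$. For $0<k<d$ the point $x_k$ lies in a gap $J_k$ which does not depend on $x\in J$. We denote its data by $q_k,d_k,\phi_k,L_k$. As $d_k\le d-k$, the gap $J_k$ differs from $J$ and lies to its right.

Let $k^-$ be the largest index below $k$ with $s_{k^-}<s_k$. With $m=k-k^-$ put
$$N_k=\sum_{k^-<i\le k}\frac{D_i}{2s_iD_k}=\frac{(T^m)''}{((T^m)')^2}(s_{k^-}).$$
By (E), $N_k>0$.

Let $E=\{k:0<k<d,\ k+d_k=d\}$. This is the chain $d-1,(d-1)^-,\dots$, stopped before $0$. Its blocks $(k^-,k]$ partition $\{1,\dots,d-1\}$.

Finally let $\ell$ be the increasing affine map of $[-p,q]$ onto $[-1,1]$. For $b>0$ put
$$Y_k=S(s_k)+b\,\ell(w)\frac{ds_k}{dw}\quad(k\in E),\qquad Y_k=S(s_k)\quad(k\notin E).$$

**Lemma 6.** *One has $Y_k\ge S(s_k)-0.99\,bL_k$, and*
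$$S'(s)=-\sum_{0<k<d}N_kS(s_k),\tag{6}$$
$$(2p+\phi'(-p))(v(p)-b)-(2q-\phi'(q))(v(q)-b)=\int_{p^2}^{q^2}\sum_{0<k<d}N_kY_k\,ds.\tag{7}$$

**Proof:** For $k\in E$ we have $s_k=\phi_k(\pm w)$. The first claim is then Lemma 3 iii) for $J_k$, with $I=\pm[-p,q]$.

From $(\log|D_j|)'=\sum_{i=1}^jD_i/(2s_i)$ we get
$$S'=-\sum_{1\le i\le j<d}\frac{D_i}{2s_iD_j}.$$
Following Smania, group the terms by the index $k$ of the least of $s_i,\dots,s_j$. A given $k$ occurs exactly for $k^-<i\le k\le j<k+d_k$. These terms add up to $N_kS(s_k)$, which proves (6).

In the same way (2) gives
$$\frac{\phi''}{\phi'}=-\sum_{0<i<d}\frac1{2s_i}\frac{ds_i}{dw}=-\sum_{k\in E}N_k\frac{ds_k}{dw}.$$
Consequently
$$\frac d{ds}\bigl(S+b\,\ell\phi'\bigr)=\frac{2b}{p+q}-\sum_kN_kY_k.$$
Integrating over $[p^2,q^2]$ and inserting (5) gives (7). ∎

**Proposition 7.** *One has $v\ge v(\beta)$ on $A$, and $S\ge Lv(q)$ on every gap $(p,q)$.*

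**Proof:** Suppose that $v>0$ at all points of $A$ to the right of some $t\ge0$. Then $S\ge Lv(q)>0$ on every gap to the right of $t$, by induction on $d$. Indeed (6) and the induction hypothesis give $S'\le0$, and then (5) and Lemma 3 ii) apply.

Now assume $v(x)<v(\beta)$ for some $x\in A$. Lemma 5 i) gives $b>0$ and a gap with $v(p)<b$ and $v>b$ on $A\cap[q,\beta]$. By the first paragraph with $t=p$, we have $S(s_k)\ge bL_k$, so all $Y_k$ are positive. The right side of (7) is then nonnegative while its left side is negative. Hence $v\ge v(\beta)$. The first paragraph with $t=0$ gives the second claim. ∎

This already gives $S(s)\ge\sqrt s/6$. We need slightly more.

**Proposition 8.** *There are absolute constants $C>0$ and $0<\varepsilon<1$ such that $v(x)\ge Cx^{-\varepsilon}$ on $A$. In particular $S(s)\ge\frac C2\,s^{(1-\varepsilon)/2}$ on every gap.*

**Proof:** Fix $\rho\in A$. Let $b_0$ be the infimum of $v$ on $A\cap(0,\rho]$, and let $b_1=1.005\,b_0$. Take a gap with $q\le\rho/2$ and use $b=\min\{v(q),b_1\}$ in Lemma 6. Call an index $0<k<d$ *near* if $x_k<\rho$ and *far* if $x_k>\rho$. Equality does not occur. Put
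$$\Gamma=\sum_{k\text{ near}}N_kq_k.$$

a) *Near indices.* Here $q_k\le\rho$, so $S(s_k)\ge b_0L_k$ by Proposition 7. Hence
$$Y_k\ge(b_0-0.99\,b_1)L_k\ge b_0q_k/400.$$

b) *Far indices.* Let $1\le m\le d$ with $x_m\le\rho/2$. Let $m_0\ge0$ be the last index before $m$ with $x_{m_0}<\rho$. As a function of $y=f^m(x)$, the point $f^{m_0+1}(x)$ is an entry branch $\chi$ for $(-\rho,\rho)$, with $|\chi'|=\prod_{m_0<i<m}(2x_i)^{-1}$. By (4),
$$\Bigl|\sum_{m_0<i<m}\frac1{2s_i}\frac{ds_i}{dy}\Bigr|\le\frac4\rho.\tag{8}$$
Take $m=d$. The blocks of the far indices in $E$ partition the range $m_0<i<d$. Since $N_kS(s_k)>0$ and $|\ell|\le1$,
$$\sum_{k\text{ far}}N_kY_k\ge-4b/\rho.$$

c) *A lower bound for $\Gamma$.* We claim that $1/\mu\le2\Gamma+4/\rho$. This is trivial if $\mu>\rho/2$. Otherwise let $x_m=\mu$. Then $m$ is near and $m^-=0$, so
$$2x_mN_m=\frac1{x_m}+\sum_{0<i<m}\frac1{2s_i}\frac{ds_i}{dx_m}.$$
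The terms with $i>m_0$ are controlled by (8). The others add up to $\sum N_k\,ds_k/dx_m$, taken over the positive members of the chain $m_0,m_0^-,\dots$.

These $k$ are near and satisfy $k+d_k=m$. Thus $s_k=\phi_k(\pm x_m)$, and $|ds_k/dx_m|<2q_k$ by Lemma 3 i). Since also $x_m<q_m$, the claim follows.

d) *One gap.* Steps a), b) and c) give
$$\sum_kN_kY_k\ge b_0\Bigl(\frac1{800\mu}-\frac5\rho\Bigr).$$
Insert this in (7), and use $v(q)\ge b$ and $ds=2x\,dx$. By Lemma 3 i), the ratio $2x/(2p+\phi'(-p))$ lies between $1/2$ and $6$. Therefore
$$v(p)\ge\min\{v(q),b_1\}+b_0\int_p^q\Bigl(\frac1{1600\mu}-\frac{30}\rho\Bigr)dx.\tag{9}$$

e) *Many gaps.* Apply Lemma 4 on a fixed large number of disjoint scales. This gives an absolute $\theta\in(0,1)$ and points $x_*<y_*$ in $A\cap[\theta\rho,\rho/30000]$ with
$$\int_{x_*}^{y_*}\frac{dx}{\mu}\ge1600.$$

Suppose that $v\le b_1$ on $A\cap[x_*,y_*]$. Since $\mu(x)>x$, the integrand of (9) is bounded on $[x_*,y_*]$. By (9), Lemma 5 ii) applies to
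$$u(x)=v(x)-b_0\int_x^{y_*}\Bigl(\frac1{1600\mu(t)}-\frac{30}\rho\Bigr)dt.$$
It gives $v(x_*)\ge b_0+0.999\,b_0>b_1$, a contradiction. So $v(\rho')>b_1$ for some $\rho'\in A\cap[\theta\rho,\rho/30000]$.

By (9), Lemma 5 ii) also applies to $u(x)=\min\{v(x),b_1\}-30b_0x/\rho$ below $\rho'$. Hence
$$v\ge b_1-0.001\,b_0=1.004\,b_0\quad\text{on }A\cap(0,\rho'].$$

Start with $\rho=\beta$ and repeat with $\rho'$ in place of $\rho$. We get $v\ge\frac13(1.004)^n$ on $A\cap(0,\theta^n\beta]$, which is the asserted power law. The bound for $S$ follows from $S\ge Lv(q)\ge qv(q)/2$. ∎

## V The Complex, Dual and Hyperbolic Cases

**Theorem 1.** *For $c\in[-2,1/4]$ the sequence $P_n'(c)$ is bounded iff $c\in H$.*

*Moreover, there are absolute constants $C',\varepsilon>0$ with the following property. Suppose that $0$ is recurrent but not periodic. For $n\ge1$ let $n'$ be the first later time with $|P_{n'}(c)|<|P_n(c)|$. Then*
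$$|P_n'(c)|+|P_{n'}'(c)|\ge C'\,|P_n(c)|^{-\varepsilon}.\tag{10}$$

**Proof:** There are four cases.

a) *$c\in H$.* Then $|P_n|\le2$ on a complex neighbourhood of $c$, and Cauchy's estimates bound all derivatives.

b) *There is a neutral real cycle,* of least period $m$. Assume that $P_n'(c)$ is bounded, and use (C).

If the multiplier is $1$, then $P_{mj}(c)$ tends to a point $\zeta$ of the cycle. So $P'_{m(j+1)}(c)-P'_{mj}(c)$ tends to $\partial_cf_c^m(\zeta)\ne0$, a contradiction.

If the multiplier is $-1$, let $\zeta(c)$ be the continuation of the limit of $P_{2mj}(c)$. Put
$$g(y)=f_c^{2m}(\zeta(c)+y)-\zeta(c),\qquad y_j=P_{2mj}(c)-\zeta(c).$$
At our parameter $g'(y)=1+O(y^2)$ and $\partial_cg(y)=\nu y+O(y^2)$, with $\nu\neq0$. The $y_j$ are nonzero, tend to $0$, and satisfy $y_{j+1}/y_j=1+O(y_j^2)$. Hence they eventually have one sign, and $\sum|y_j|=\infty$. But boundedness gives
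$$\partial_cy_{j+1}-\partial_cy_j=\nu y_j+O(y_j^2),$$
so $\partial_cy_j$ diverges. This is again a contradiction.

c) *All real cycles repel and $0$ is not recurrent.* By (A), $|(f_c^n)'(c)|$ grows exponentially. By (B), so does the modulus of
$$P_{n+1}'(c)=(f_c^n)'(c)\sum_{j=0}^n\frac1{(f_c^j)'(c)}.$$

d) *$0$ is recurrent but not periodic.* Then all real cycles repel, because a non-repelling one would attract $0$. Also $-2<c<-1$. So sections III and IV apply, and $|P_n(c)|$ lies in a gap $(p,q)$ with time $d=n'-n$.

Put $s_j=P_j(c)^2$, and let a dot denote $d/da$. From $s_{j+1}=(s_j-a)^2$ we get $\dot s_j=1+\dot s_{j+1}/T'(s_j)$. Hence
$$\dot s_n=S(s_n)+\dot s_{n'}/(T^d)'(s_n).$$
Now $|\dot s_j|=2|P_jP_j'|$. By (2) and Lemma 3 i),
$$S(s_n)\le2|P_n|\,|P_n'|+\phi'(w)\,|P_{n'}'|\le2q\,\bigl(|P_n'|+|P_{n'}'|\bigr).$$
On the other hand $S(s_n)\ge\frac C2q^{1-\varepsilon}$ by Propositions 7 and 8, and $q<6|P_n|$. This proves (10). Since $\liminf|P_n(c)|=0$, the derivatives are unbounded. ∎

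**Theorem 2.** *Let $c$ be as in Lemma 1, and assume that its minimal polynomial has no non-real multiple root on $\partial M$. The orbit $P_n(c)$ is bounded iff all roots lie in $M$ and all real multiple roots lie in $H$.*

*In particular, a quadratic element $c=x+u$ with $u\ne0$ has a bounded orbit iff*

*i) $x+i\sqrt{-\Delta}\in M$, in the complex case $\Delta<0$;*

*ii) $x\in H$, in the dual case $\Delta=0$;*

*iii) $x\pm\sqrt\Delta\in[-2,1/4]$, in the hyperbolic case $\Delta>0$.*

**Proof:** Necessity follows from Lemma 1 and Theorem 1. Conversely, under the stated conditions all multiple roots are interior points of $M$. There Cauchy's estimates bound every derivative, and Lemma 1 applies. ∎

Parts i) and iii) are the known cases. The hypothesis of the theorem always holds when the minimal polynomial has degree at most three. So the theorem covers all paravectors, the whole of $CL(V,B)$ for $\dim V=2$, its even part for $\dim V=3$, and all real $3\times3$ matrices.

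Over the dual numbers the set of parameters with bounded orbit is the comb
$$\bigl([-2,1/4]\times\{0\}\bigr)\ \cup\ \bigl(H\times\mathbf R\bigr).$$
By (D) it is dense in the strip $[-2,1/4]\times\mathbf R$. By Jakobson's theorem [10] it omits a subset of positive area of that strip.

We turn to the pseudo norm. For $z\in Z$ let $r(z)$ be the right end of its component of $H$. Let $z'$ be the centre of the component attached at the left end. Call $z$ *primitive* if it is not of the form $z_1'$ with $z_1\in Z$.

**Theorem 3.** *A quadratic element belongs to $\mathcal M_{nr}$ iff*

*i) for $\Delta<0$: $\lambda_+\in M$ and $P_n(\lambda_+)\ne0$ for all $n\ge1$;*

*ii) for $\Delta=0$: $x\in[-2,1/4]\setminus Z$;*

*iii) for $\Delta>0$: $\lambda_+$ and $\lambda_-$ lie in one and the same interval of the list*
$$(z',z)\quad(z\in Z),\qquad\quad(z,r(z)]\quad(z\in Z\text{ primitive}).\tag{11}$$

**Proof:** Parts i) and ii) are immediate from (1). In iii), positivity of (1) means that $\lambda_+$ and $\lambda_-$ have the same sign sequence, without zeros.

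If one of them exceeds $1/4$, both are positive, and (1) tends to infinity. If one is below $-2$, the signs are $-,+,+,\dots$. This pattern is impossible for $-2<\lambda<0$. There $P_2(\lambda)$ lies below the positive fixed point, and the orbit decreases until it leaves the positive axis. So the other root is at most $-2$, and again (1) tends to infinity.

Thus both roots must lie in $[-2,1/4]$, where (1) is bounded. By continuity and the monotonicity in (D), they have the same zero-free sign sequence iff they lie in the same component $K$ of $[-2,1/4]\setminus Z$.

It remains to list the components which are not points. Each $(z',z)$ is one. Any such $K$ meets a component of $H$, by density; let $z$ be its centre. If $K$ lies to the left of $z$, then $K=(z',z)$. Otherwise $K$ has left end $z$ and contains $(z,r(z)]$. If $z=z_1'$, then $K=(z_1',z_1)$.

Suppose finally that $z$ is primitive and that $K$ extends beyond $r(z)$. Then $K$ meets a further component of $H$, necessarily to the left of its centre $z_1$. This forces $z=z_1'$, a contradiction. So $K=(z,r(z)]$. ∎

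In light cone coordinates the multi quadratic set therefore consists of the squares $K\times K$, with $K$ from (11), together with the diagonal points over $[-2,1/4]\setminus Z$. The chain of squares begins with $K=(0,1/4]$, $(-1,0)$ and $(-1.3107\ldots,-1)$. Two squares meet corner to corner at every centre, and the centre itself is missing from the set.

## VI Conclusion

The Mandelbrot set of every two-component number system is now described exactly, for both definitions. The squares seen numerically in [5] are the kneading classes of the real quadratic family. Their list follows quickly from monotonicity and from the density of attracting parameters.

The dual case looks degenerate only through the pseudo norm. Its bounded orbits single out the attracting parameters without exception. The new ingredients are the comparison identity (7) and the resulting growth of velocities. Starting from the quoted convexity theorem (E), they lower the exponent of the return sum estimate from $3/4$ to below $1/2$. We have not tried to optimize $\varepsilon$.

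One case remains open for general Clifford numbers, namely a non-real multiple root on $\partial M$. It would be settled by showing that $P_n'$ is unbounded at every point of $\partial M$. Our argument uses the order of the real line and does not give this.

## Appendix

We prove Lemma 5 and show that $A$ has measure zero. For $r>0$ let
$$\Lambda=\{s\in[r^2,\beta^2]:\ T^j(s)\ge r^2\text{ for all }j\}.$$
This compact forward invariant set contains the squares of the points of $A\cap[r,\beta]$. On it $|s-a|\ge r$, so it is expanding by (A). In particular it contains no interval.

Small neighbourhoods of its points are mapped to a fixed size with bounded distortion. Pulling back holes shows that $\Lambda$ is porous, so its Hausdorff dimension is less than 1. The same holds for $A\cap[r,\beta]$, and so $A$ has measure zero.

The function $\sigma=\sum_{j\ge0}1/D_j$ is bounded on $\Lambda$ and satisfies $\sigma(Ts)=2(s-a)(\sigma(s)-1)$. Let $Q(s,t)$ be its difference quotient. For distinct $s,t\in\Lambda$ on the same side of $a$,
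$$Q(Ts,Tt)=Q(s,t)+\frac{\sigma(s)+\sigma(t)-2}{s+t-2a}.$$
The last term is bounded.

By expansion there is $\delta_0\in(0,r)$ such that the orbits of $s$ and $t$ become $\delta_0$-separated within $O(1+|\log|s-t||)$ steps. Until then they stay on the same side of $a$, and at that moment $Q$ is bounded. Thus $Q(s,t)=O(1+|\log|s-t||)$. This proves the Hölder property of $v(x)=\sigma(x^2)/(2x)$.

Now let $u$ be as in Lemma 5. It is Hölder with an exponent exceeding the dimension of $A\cap[x,y]$, so its image has measure zero. Take $b\in(u(x),u(y))$ outside the image, and let $p$ be the largest point of $A\cap[x,y]$ with $u(p)\le b$. Then $u(p)<b$, and $u>b$ to the right of $p$. By continuity $p$ is the left end of a gap. This is i), and ii) follows from it. ∎

## References

1. R. Artzy, Dynamics of quadratic functions in cycle planes, J. Geom. 44 (1992) 26–32.
2. V. Blankers, T. Rendfrey, A. Shukert, P. D. Shipman, Julia and Mandelbrot sets for dynamics over the hyperbolic numbers, Fractal Fract. 3 (2019) 6.
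3. A. Douady, J. H. Hubbard, Étude dynamique des polynômes complexes I, II, Publ. Math. Orsay (1984, 1985).
4. J.-P. Eckmann, H. Epstein, Bounds on the unstable eigenvalue for period doubling, Commun. Math. Phys. 128 (1990).
5. B. Fauser, Clifford algebraic remark on the Mandelbrot set of two-component number systems, arXiv:hep-th/9507133.
6. P. E. Fishback, Quadratic dynamics in binary number systems, J. Difference Equ. Appl. 11 (2005).
7. J. Graczyk, G. Świątek, Generic hyperbolicity in the logistic family, Ann. of Math. 146 (1997).
8. J. Guckenheimer, Sensitive dependence to initial conditions for one dimensional maps, Commun. Math. Phys. 70 (1979).
9. S. Hayes, Quadratic dynamics over hyperbolic numbers, arXiv:2012.03156.
10. M. Jakobson, Absolutely continuous invariant measures for one-parameter families of one-dimensional maps, Commun. Math. Phys. 81 (1981).
11. G. Levin, On an analytic approach to the Fatou conjecture, Fund. Math. 171 (2002).
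12. M. Lyubich, Dynamics of quadratic polynomials I–II, Acta Math. 178 (1997).
13. M. Martens, Distortion results and invariant Cantor sets of unimodal maps, Ergodic Theory Dynam. Systems 14 (1994).
14. W. de Melo, S. van Strien, One-Dimensional Dynamics, Springer (1993).
15. W. Metzler, The "mystery" of the quadratic Mandelbrot set, Am. J. Phys. 62 (1994) 813–814.
16. J. Milnor, Periodic orbits, external rays and the Mandelbrot set: an expository account, Astérisque 261 (2000) 277–333.
17. J. Milnor, W. Thurston, On iterated maps of the interval, Lecture Notes in Math. 1342 (1988).
18. P. Senn, The Mandelbrot set for binary numbers, Am. J. Phys. 58 (1990) 1018.
19. D. Smania, Monotonicity of entropy and density of hyperbolicity for $|x|^\ell+c$ with real critical order $\ell>1$, arXiv:2612.28929.
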